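# The extremal weakly $r$-separated collections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilov, Karzanov and Koshevoy proved that, for odd $r$, a weakly $r$-separated collection of subsets of $[n]$ has at most $\binom n{\le r+1}$ members. They conjectured that equality holds only for vertex sets of w-membranes in cubillages. We prove the bound under a much weaker hypothesis and settle the conjecture for every $r$: it is true for $r=3$ and false for all odd $r\ge5$. We also settle the three other conjectures of their paper.

## 1. Introduction

We identify a set with its 0/1 word, so $A-B$ is a vector. A word or vector *contains* a pattern if the pattern is a subsequence of its letters or signs. Two vectors are *$r$-separated* if their difference contains no alternating sign pattern of length $r+2$.

For $A\subseteq[n]$ put $\hat A=(A,\,n+1-|A|)\in\mathbb Z^{n+1}$. Sets $A,B$ are *weakly $r$-separated* if $\hat A,\hat B$ are $(r+1)$-separated. This restates the definitions of [DKK] for both parities of $r$, using the padding idea of [OPS]. *Maximum* means of largest cardinality.

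### Previous results

Let $r=2m-1$. Extending Leclerc and Zelevinsky [LZ], the main theorem of [DKK] says that a maximum weakly $r$-separated collection has $\binom n{\le 2m}$ members. An example is the collection $\mathcal S_n$ of unions of at most $m$ intervals.

We also use [DKK, Theorem 1.2]. Let $T=\{p_1<\dots<p_{2m+1}\}$ be disjoint from $X$. Suppose a weakly $r$-separated collection contains all sets $X\cup S$ with $S\subset T$ and $|S|\in\{m,m+1\}$, except for one of $X\cup\{p_1,p_3,\dots\}$ and $X\cup\{p_2,p_4,\dots\}$. Then exchanging these two sets preserves weak $r$-separation. This exchange is a *flip*, and it is *lowering* if it removes the larger set.

A collection is *representable* if it is the vertex set of a w-membrane in a cubillage of the cyclic zonotope $Z(n,r+2)$. Representable collections are maximum. Conjecture 1 of [DKK] asserts the converse, which was known for $r=1$ [DKK2]. To our knowledge, this conjecture and the three others in [DKK] have remained open.

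### New results

Let $\lambda(A,B)$ be the number of times $A$ takes the lead over $B$ from a tie, and put
$$\lambda(A,B)=\#\{j\in A\setminus B:\ |A\cap[j-1]|=|B\cap[j-1]|\},\qquad f_m(n,k)=\sum_{j\le m}\binom kj\binom{n-k}j .$$

**Theorem A.** Suppose $\mathcal W\subseteq2^{[n]}$ satisfies $\lambda(A,B)\le m$ for all $A,B\in\mathcal W$. Then $|\mathcal W|\le\binom n{\le2m}$, and $\mathcal W$ has at most $f_m(n,k)$ members of size $k$. Both bounds are sharp.

Weak $(2m-1)$-separation implies $\lambda\le m$, because $m+1$ leads produce $(+-)^{m+1}$ in $\hat A-\hat B$. The new hypothesis is much weaker: already for $m=1$ it allows arbitrarily long alternations.

Our main result concerns the equality case of the theorem of [DKK].

**Theorem B.**

1. For $n\ge5$, every maximum weakly $3$-separated collection in $2^{[n]}$ is representable, and lowering flips transform it into $\mathcal S_n$.
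2. For every odd $r\ge5$ and $n\ge r+7$, some maximum weakly $r$-separated collection in $2^{[n]}$ has three members that are not vertices of a common cubillage of $Z(n,r+2)$.

Thus Conjecture 1 of [DKK] holds exactly for $r\in\{1,3\}$.

**Theorem C.**

1. For odd $r<n$, all inclusion-maximal weakly $r$-separated collections in $2^{[n]}$ are maximum if and only if $\min(r,n-r)\le2$. This proves the conjecture of [DKK, §7].
2. For even $r\ge2$, the vertex set of every e-membrane in a cubillage of $Z(n,r+2)$ is weakly $r$-separated and has no double $r$-comb. This proves Conjecture 2 of [DKK].
3. For even $r\ge2$ and $n=r+4$, there is a weakly $r$-separated collection without double $r$-combs of size $\binom n{\le r+1}+r/2+1$. This refutes Conjecture 3 of [DKK].

Here a *double $r$-comb* is a pair whose difference has exactly $r+2$ nonzero entries, alternating in sign.

Theorem B(1) uses a recent theorem of Lee and Nevo [LN] and a lemma of Oh and Speyer [OS], both stated below. Flip-connectivity for odd $r\ge5$ and the maximum size for even $r$ remain open.

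## 2. Proof of Theorem A

We refine the twin recursion of [DKK, §4] and induct on $m$. For $m=0$ we have $|\mathcal W|\le1$, since at the first difference of two words one of them takes the lead.

Let $m\ge1$ and $\mathcal W\neq\emptyset$. Call a word $u$ a *fork* if both $u0$ and $u1$ are prefixes of members of $\mathcal W$. There are exactly $|\mathcal W|-1$ forks. Let $\mathcal T_{a,b}$ be the set of forks with $a$ ones and $b$ zeros.

For $u,v\in\mathcal T_{a,b}$, members $A=u1\cdots$ and $B=v0\cdots$ satisfy $\lambda(A,B)\ge\lambda(u,v)+1$. By induction,
$$|\mathcal T_{a,b}|\le\sum_{j<m}\binom aj\binom bj. \tag{1}$$
Summing over $a+b<n$ gives $|\mathcal W|\le1+\sum_{j<m}\binom{n+1}{2j+2}=\binom n{\le2m}$. For a family of $k$-sets we sum only over $a<k$ and $b<n-k$, which gives $f_m(n,k)$.

The first bound is attained by $\mathcal S_n$. The second is attained by the $k$-sets avoiding $(01)^{m+1}$, since $\binom kj\binom{n-k}j$ of all $k$-sets have exactly $j$ factors $01$. ∎

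**Corollary 2.1.** Let $\mathcal W\subseteq 2^{[n]}$ be maximum weakly $(2m-1)$-separated. Then its restriction to $[n-1]$ is also maximum weakly $(2m-1)$-separated. Moreover, exactly $f_{m-1}(n-1,i)$ sets $A\subseteq[n-1]$ of size $i$ have both $A$ and $A\cup n$ in $\mathcal W$.

*Proof.* Restriction adds together the last two coordinates of $\hat A-\hat B$, which cannot lengthen an alternation. The counts follow because equality holds throughout (1). ∎

## 3. Cubillages

Fix reals $\theta_1<\theta_2<\cdots$ and put $\pi(x)=\sum_i x_i(1,\theta_i,\dots,\theta_i^{d-1})$. The *level* $|x|=\sum x_i$ is the first coordinate of $\pi(x)$. We write $x\pm i$ and $x\pm S$ for adding or subtracting indicator vectors.

Let $\Pi$ be $[0,1]^n$ or $[0,1]^n\times[0,L]$, and let $Z=\pi(\Pi)$. In the first case $Z=Z(n,d)$. In the second, the last generator is repeated $L$ times. A *cube* is a set $(x|T)=x+[0,1]^T\subseteq\Pi$ with integral *root* $x$. A *cubillage* $Q$ is a set of $d$-cubes whose union $\pi$ maps bijectively onto $Z$. Its vertex set is $V(Q)$.

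We use the following standard facts; see [GP], [Z], [DKK3] and [DKK, §§2–3].

**(C1) Separation.** The vertices of a cubillage are pairwise $(d-1)$-separated. For $Z(n,d)$ there are $\binom n{\le d}$ of them.

Conversely, $\pi$ is injective on any union of cubes with pairwise $(d-1)$-separated vertices. Indeed, a nonzero vector of $\ker\pi$ contains an alternation of length $d+1$, and two points can be rounded to vertices preserving it. Hence a lattice point or $d$-cube whose vertices are separated from $V(Q)$ belongs to $Q$.

The boundary of $Z$ is covered by fixed $(d-1)$-dimensional *boundary cubes*. Their vertices are separated from every lattice point of $\Pi$.

**(C2) Heads and tails.** The cube $C=(x|\{p_1<\dots<p_d\})$ has *head* $h(C)=x+\{p_d,p_{d-2},\dots\}$ and *tail* $t(C)=x+\{p_{d-1},p_{d-3},\dots\}$. Every non-boundary vertex of $Q$ is the head of one cube and the tail of another.

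**(C3) Sweeps.** Let $Q$ be a cubillage of $Z(n,d)$. A *membrane* is a subcomplex that forms a cubillage of $Z(n,d-1)$. The vertices of the *front* membrane are the sets avoiding the alternating 0/1 word of length $d$ that ends in $1$. For the *rear* membrane the word ends in $0$.

Every chain of membranes extends to a *sweep* $\Sigma_0,\Sigma_1,\dots$ from front to rear that uses each cube once. Step $s$ replaces the facets of a cube $C$ through $t(C)$ by those through $h(C)$. On vertices it replaces $t(C)$ by $h(C)$, and we say that $h(C)$ is *born* at time $s$. Each vertex is *alive*, that is, lies on $\Sigma_s$, for an interval of times $s$. The arrows $t(C)\to h(C)$ partition $V(Q)$ into paths from front to rear, called *threads*.

**(C4) Expansion.** Cubillages of $[0,1]^n\times[0,L]$ correspond to cubillages $Q$ of $Z(n,d)$ with membranes $M_1\le\dots\le M_L$. The part between last coordinates $\ell-1$ and $\ell$ is the prism over $M_\ell$.

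Let $M_0$ and $M_{L+1}$ be the front and rear, and fix a sweep through all the $M_\ell$. Then $(A,\ell)$ is a vertex if and only if $A$ is alive at some time from $M_\ell$ to $M_{\ell+1}$, inclusive.

**(C5) Order.** Suppose $A,B\in V(Q)$ and $A-B$ contains the alternation of length $d$ ending in $+$. Then in any sweep, all times when $B$ is alive strictly precede all times when $A$ is alive. Otherwise (C4) with $L=1$ would make both $(A,0)$ and $(B,1)$ vertices.

**(C6) Constructions.** For generic heights $\omega_i$, the sets $\{i:p(\theta_i)>\omega_i\}$ with $\deg p<d$ are the vertices of a cubillage of $Z(n,d)$. Restricting the vertex set of a cubillage to $N\ge d$ coordinates gives the vertex set of a cubillage of $Z(N,d)$.

### Three tools

Let $d=2m+1$. Integer vectors $z,y$ *conflict* if they are not $2m$-separated. Equivalently, $z-y$ is positive on $E$ and negative on $O$ for some interlacing $(m+1)$-sets $E,O$.

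**Lemma 3.1.** Let $z,y$ conflict in this way, and let $|D|=m+1$. If no $z-i$ with $i\in D$ conflicts with $y$, then $D=E$ and $y\ge z-E+O$; in particular $|y|\ge|z|$. If no $z+i$ with $i\in D$ conflicts with $y$, then $|y|\le|z|$.

*Proof.* Subtracting $i\notin E$ from $z$ preserves the conflict, so $D=E$. Put $x=z-E$. We have $y>x$ on $O$. Suppose $y_j<x_j$ for some $j$, and let $e\in E$ lie in the same cyclic gap of $O$ as $j$. Then $z-e-y$ is positive on $(E\setminus e)\cup j$ and negative on $O$, a contradiction. For the last assertion, negate both vectors. ∎

Since $\sum_kf_m(n,k)=\binom n{\le2m+1}$, Theorem A and (C1) show that level $k$ of every cubillage of $Z(n,2m+1)$ has exactly $f_m(n,k)$ vertices. The next construction is from [DKK, §4].

**Lemma 3.2.** Let $n\ge 2m+1$. Every $2m$-separated family $\mathcal F$ of $f_m(n,k)$ sets of size $k$ lies in a maximum weakly $(2m-1)$-separated collection.

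*Proof.* Add the sets of size greater than $k$ that avoid $1(01)^m$, and the sets of size less than $k$ that avoid $0(10)^m$. In a pair violating weak separation we may assume that $|A|\ge|B|$ and that $A-B$ contains $+(-+)^m$. This forces $|A|\le k\le|B|$, so $A,B\in\mathcal F$, which is impossible.

To compute the size, we may take $\mathcal F$ to be a level of a cubillage. Each arrow of a thread raises the level by one, so the collection meets each thread exactly once. There are $|\mathcal S_n|=\binom n{\le2m}$ threads. ∎

**The cycle** (cf. [GP] and [DKK, §7]). For $0\le j\le N$, let $A_j\subseteq[N]$ be the word $1010\cdots$ with its first $j$ letters toggled. Let $A_{N+j}$ be the complement of $A_j$, and read indices modulo $2N$. The Hamming distance between $A_j$ and $A_{j'}$ is the cyclic distance between $j$ and $j'$. Deleting the position where $A_j$ and $A_{j+1}$ differ leaves an alternating word. Hence
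$$A_j-A_{j'}\text{ contains an alternation of length }N-1\iff j'-j\in\{N-1,N,N+1\}.\tag{2}$$
Any family of $\binom N{\le N-2}=2^N-N-1$ subsets of $[N]$ contains at least $N-1$ of the sets $A_j$.

## 4. Counterexamples: proof of Theorem B(2)

Let $r=2m-1$ with $m\ge3$. We name each element by its parameter $\theta$. The ground set consists of $V=[2m+3]$ and three further points
$$o=2m+\tfrac52,\qquad u=2+\varepsilon,\qquad v=2m+\varepsilon .$$
Put $X=\{u,v\}$, $E=\{1,3,\dots,2m+1\}$, $O=\{2,4,\dots,2m,o\}$, $U=E\cup O$, and
$$Y_1=\{2,4,\dots,2m-2\}\cup\{2m+1,2m+3,o,u\},\qquad Y_2=\{1\}\cup\{4,6,\dots,2m+2\}\cup\{o,v\}.$$
The sets $X\cup E$, $Y_1$ and $Y_2$ all have size $k=m+3$.

**Step 1: no cubillage contains all three sets.** Let $N=2m+3$. The restrictions of the three sets to $V$ are $A_{-1}$, $A_{N-4}$ and $A_{N+2}$.

For a cubillage of $Z(N,N-2)$, let $J$ be the set of $j$ such that $A_j$ is a vertex. Then $|J|\ge N-1$, and (2) gives $|J+\{-1,0,1\}|\le 2N-|J|$. So $J$ is an arc of $N-1$ consecutive indices. The cyclic gaps between our three indices are $N-3$, $6$ and $N-3$. All are smaller than $N+2$, so no such arc contains the three indices. Now apply (C6).

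**Step 2: some cubillage contains $Y_1$, $Y_2$ and every $X\cup S$ with $E\not\subseteq S\subseteq U$.** Put $\omega_4=-1$ and $\omega=0$ on $V\setminus4$. Each $Y_i$ contains $4$ and exactly $m$ other elements of $V$. Define
$$q_i(\theta)=-\eta\prod_{a\in Y_i\cap V,\ a\ne4}\big((\theta-a)^2-\tfrac19\big),$$
with $\eta>0$ so small that $|q_i|<1$ on $[1,2m+3]$. Put $\omega_o=-c$ with $c>1$. On $V\cup o$ we then have $q_i>\omega$ at the points of $Y_i$ and $q_i<\omega$ elsewhere.

For $e\in E$, let $p_e$ be the polynomial of degree at most $2m$ that interpolates $\omega$ on $U\setminus e$. Then
$$p_e=g_e-c\,\frac{w_e}{w_e(o)},\qquad w_e(\theta)=\prod_{a\in[2m+1]\setminus e}(\theta-a),$$
where $g_e$ does not depend on $c$. The polynomial $w_e$ is positive at $e$, $2m+2$, $o$ and $2m+3$. Fix $c$ so large that, for every $e$, we have $p_e<\omega$ at $e$, $2m+2$ and $2m+3$.

Next put $\omega_u=\omega_v=-\delta$, where $0<\delta<\min(|q_2(2)|,|q_1(2m)|)$. For small $\varepsilon$, each $q_i$ cuts out exactly $Y_i$. Also $p_e>\omega$ on $X$, because $p_e(2)=p_e(2m)=0$.

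If $n>2m+6$, add further points with heights above all these polynomials. Small perturbations of $p_e$ now cut out $X\cup S$ for every $S\subseteq U\setminus e$, with strict inequalities. Perturb $\omega$ generically and apply (C6).

**Step 3: exchange one set.** Let $\mathcal F$ be level $k$ of this cubillage. Suppose $Y\in\mathcal F$ conflicts with $X\cup E$. All the sets $X\cup(E\setminus e)$ are vertices, so Lemma 3.1 gives $Y=X\cup O'$ with $O'$ interlacing $E$.

Suppose $a\in O\setminus O'$, and let $e\in E$ lie in the same cyclic gap of $O'$ as $a$. Then the vertex $X\cup(E\setminus e)\cup a$ conflicts with $Y$, which is impossible. Hence $Y=X\cup O$.

Replacing $X\cup O$ by $X\cup E$ in $\mathcal F$ therefore gives a $2m$-separated family of size $f_m(n,k)$ containing $X\cup E$, $Y_1$ and $Y_2$. Lemma 3.2 finishes the proof. ∎

## 5. Extension in dimension five

In this section $d=5$, and "separated" means $4$-separated. We build cubillages level by level, as Galashin [G] did for $d=3$.

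Two simplices with vertices on the moment curve in $\mathbb R^4$ *overlap* if their intersection is not a common face. This happens exactly when they contain interlacing triples.

**Theorem (Lee–Nevo [LN, Theorem 1.2(i)]).** Let $I$ be a finite set of points on the moment curve in $\mathbb R^4$. Every family of pairwise non-overlapping simplices with vertices in $I$ extends to a triangulation of $\operatorname{conv}I$ with vertex set $I$.

For $j\ge1$, a *$j$-stage* is a set $K$ of $5$-cubes such that:

- all roots have level less than $j$;
- all vertices are pairwise separated;
- $\pi(K)$ covers the part of $Z$ below level $j$.

Let $K^+$ consist of $K$ and the boundary cubes. By (C1), $\pi$ embeds $K^+$. Let $H$ be the closure of $Z\setminus\pi(K)$. Its boundary is a union of images of $4$-cubes of $K^+$, which we call *exposed*. Exposed cubes have roots of level at least $j$.

Let $x$ be a vertex of $K^+$ of level $j$ with $\pi(x)\in H$. Put $I_x=\{i:x+i\in\Pi\}$. Every exposed cube through $x$ has the form $(x|J)$. So the boundary of the tangent cone of $H$ at $\pi(x)$ lies in the pointed cone generated by $I_x$. The complement of that pointed cone is connected and contains downward directions, which are not in the tangent cone. Hence the whole tangent cone lies in the pointed cone.

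Slicing the tangent cone at first coordinate $1$ gives a region $R_x$ in the cyclic $4$-polytope $\operatorname{conv}I_x$. It is bounded by the *exposed tetrahedra* $J$. These do not overlap, because the vertices of $K^+$ are separated. By Lee–Nevo they extend to a triangulation $\Delta_x$ of $\operatorname{conv}I_x$. Any such $\Delta_x$ has $R_x$ as a subcomplex.

**Lemma 5.1.** For any choice of the $\Delta_x$, adding the cubes $(x|T)$ for all $4$-simplices $T\in\Delta_x$ inside $R_x$ produces a $(j+1)$-stage. Consequently every stage extends to a cubillage.

*Proof.* Call the vertices of $K^+$ *old*. Let $(x|T)$ be a new cube, and let $S\subset T$ with $|S|\le2$. Cyclic $4$-polytopes are $2$-neighborly, so $\operatorname{conv}S\subseteq\partial R_x$. Thus $S$ lies in an exposed tetrahedron, and $x+S$ is old.

Now suppose that a vertex $x+S$ of a new cube conflicts with a vertex $y=x'+S'$ of an old or new $5$-cube with root $x'$. Let $x+S-y$ be positive on $E$ and negative on $O$. Shrinking $S$ and $S'$, we may assume $S\subseteq E$ and $S'\subseteq O$.

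If the cube of $y$ is old, then $x+S$ is not old, so $S=E$. Lemma 3.1 gives $|y|\ge j+3$. But $|x'|<j$ gives $|y|\le j+2$. So new vertices never conflict with old ones.

If the cube of $y$ is new, it follows that $S=E$ and $S'=O$, and Lemma 3.1 applies again. It gives $x'\ge x$, so $x'=x$. Then $E$ and $O$ are overlapping faces of $\Delta_x$, a contradiction.

Finally, a neighborhood in $Z$ of every vertex of level $j$ is now covered. So all exposed cubes of the enlarged complex have roots of level at least $j+1$. The lowest level of the closure of the uncovered region is attained on its boundary. Hence everything below level $j+1$ is covered. ∎

In the next two statements, $Q$ is a cubillage and $\mathcal F$ is its set of vertices of level $k$. We assume that $k$ is at distance at least $3$ from the lowest and highest levels of $\Pi$.

**Proposition 5.2.** Let $\mathcal G^+$ and $\mathcal G^-$ be sets of lattice points of $\Pi$ of levels $k+1$ and $k-1$. Suppose each of $\mathcal F\cup\mathcal G^+$ and $\mathcal F\cup\mathcal G^-$ is separated. Then some cubillage has level $k$ equal to $\mathcal F$ and has $\mathcal G^+\cup\mathcal G^-$ among its vertices.

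*Proof.* By central symmetry, it suffices to insert $\mathcal G^+$ without changing the vertices of level at most $k$.

Let $K$ be the $(k-2)$-stage formed by the cubes of $Q$ with roots below level $k-2$. By (C2), a vertex of level at most $k$ is a boundary vertex or the head of a cube rooted below level $k-2$. So every completion of $K$ by Lemma 5.1 has the same such vertices as $Q$.

Let $b\in\mathcal G^+$ not be a vertex of $K^+$. We claim that $b=x+E$, where $|x|=k-2$ and $E$ is a triangle with two properties: its relative interior meets $R_x$, and it overlaps no exposed tetrahedron at $x$.

If $b\in V(Q)$, this follows by taking the cube with head $b$. Otherwise $b$ conflicts with some vertex of $Q$, by (C1). No such vertex has level $k$. None has a lower level either: the highest one below level $k$ would be a tail, and Lemma 3.1 applied to its three upper neighbors would give $|b|<k$.

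Take a conflicting vertex $y$ of least level. Write $y=x+D$ as the head of a cube $(x|T)$. Lemma 3.1 gives $b\ge x+E$ for some $E$ interlacing $D$. Since $|b|\le|y|$, we get $b=x+E$ and $|x|=k-2$. The relative interior of $\operatorname{conv}E$ meets $\operatorname{conv}D\subseteq R_x$.

Suppose that an exposed tetrahedron $J$ contains a triple $O$ interlacing $E$. Then $x+O$ conflicts with $b$, so $(x|J)$ is not a boundary cube. It is therefore a facet of a cube of $K$ with root $x-i$, where $i\notin J$. Then $x+O-i\in\mathcal F$ conflicts with $b$, a contradiction. This proves the claim.

For a fixed $x$, the triangles $E$ so obtained do not overlap, because $\mathcal G^+$ is separated. By Lee–Nevo we can include all of them in $\Delta_x$. They are then faces of the subcomplex $R_x$. Lemma 5.1 gives the required cubillage. ∎

**Lemma 5.3.** Let $U=E\cup O$ for interlacing triples $E,O$, and let $(x|U)\subseteq\Pi$. Suppose $x+S\in\mathcal F$ for every triple $S\subset U$ other than $E$. Then replacing $x+O$ by $x+E$ in $\mathcal F$ gives level $k$ of a cubillage.

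*Proof.* For $|S|=4$, the point $x+S$ has at least three lower neighbors in $\mathcal F$. By Lemma 3.1 it is separated from $\mathcal F$. The same holds for $|S|=2$, using upper neighbors. By Proposition 5.2 we may assume that all these points are vertices of $Q$.

If $|S|\ge5$, a conflict of $x+S$ with a vertex survives the deletion from $S$ of an element outside the three positive positions. So these points are vertices too, by (C1). The case $|S|\le1$ is symmetric.

By (C1), $Q$ now contains the six facets of $(x|U)$ through $x+O$. They tile $\pi(x|U)$. The six facets through $x+E$ also tile it, with the same boundary. Exchange the two tilings. ∎

## 6. Proof of Theorem B(1)

Call $\mathcal W\subseteq2^{[n]}$ *liftable* if $\hat{\mathcal W}$ is level $k=n+1$ of a cubillage of $[0,1]^n\times[0,n+2]$ with $d=5$.

**Liftable collections are representable.** We recall the description of w-membranes in [DKK, §6]. The integer levels cut the cubes of $Q$ into fragments. A fragment precedes the next higher fragment of its cube and the adjacent fragments behind it at the same height. The w-membranes correspond to the ideals of this order. The vertex set arises from the front by replacing $t(C)$ by $h(C)$ whenever the fragment of $C$ between these two vertices enters the ideal.

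Given the data of (C4), put $\tau(C)=\ell$ if $C$ lies between $M_\ell$ and $M_{\ell+1}$. As $\tau$ is nondecreasing from front to rear, the fragments of the cubes $C$ below height $k-\tau(C)$ form an ideal. A vertex $A=h(C)=t(C')$ lies on the resulting w-membrane exactly when
$$\tau(C)\le k-|A|\le\tau(C').$$
For front or rear vertices, the corresponding inequality is omitted. By (C4), this condition says that $\hat A$ is a vertex, as required.

The collection $\mathcal S_n$ is liftable: take $M_1,\dots,M_L$ all equal to the front. By Lemma 5.3 with $U=T\cup\{n+1\}$, flips preserve liftability. Lowering flips decrease $\sum_{A\in\mathcal W}|A|$. So the following statement for a given $n$ implies that all maximum collections on $[n]$ are liftable, and proves Theorem B(1).

**Proposition 6.1.** For $n\ge5$, every maximum weakly $3$-separated collection $\mathcal W\ne\mathcal S_n$ admits a lowering flip.

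*Proof.* For $n=5$, the collection omits only $\{2,4\}$, and the claim is clear. Let $n\ge6$ and argue by induction. Put
$$\mathcal A=\{A\subseteq[n-1]:A\in\mathcal W\},\qquad\mathcal B=\{B\subseteq[n-1]:B\cup n\in\mathcal W\},$$
and let $\mathcal V=\mathcal A\cup\mathcal B$ and $\mathcal T=\mathcal A\cap\mathcal B$. A superscript $i$ selects the members of size $i$. By Corollary 2.1, $\mathcal V$ is maximum, hence liftable, and $|\mathcal T^i|=f_1(n-1,i)$.

Write $B\prec A$ if $|A|\le|B|$ and $A-B$ contains $-+-+$. The padded difference of $A$ and $B\cup n$ is $(A-B,\,-1,\,|B|+1-|A|)$. So for $A,B\in\mathcal V$, these two sets violate weak separation exactly when $B\prec A$. Since $\mathcal W$ is maximal, for $Y\in\mathcal V$ we have
$$Y\in\mathcal B\iff\text{no }A\in\mathcal A\text{ has }Y\prec A,\qquad Y\in\mathcal A\iff\text{no }B\in\mathcal B\text{ has }B\prec Y.\tag{3}$$

**Choosing a lift of $\mathcal V$.** Let $A\in\mathcal T^i$ and $Y\in\mathcal V^i$. If $A-Y$ contained an alternation of length $5$, then $A\prec Y\prec A$, contrary to (3). Hence $\hat A$ remains separated from $\hat{\mathcal V}$ when its last coordinate is changed by $\pm1$. (Against members of other sizes, this change creates no new sign.) By Proposition 5.2, some lift of $\mathcal V$ has all these shifted points as vertices.

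Describe this lift by (C4) and fix a sweep $(\Sigma_s)$. Let $I_i$ be the time interval from $M_{n-i}$ to $M_{n-i+1}$. Then:

- $I_i$ starts when $I_{i+1}$ ends;
- $\mathcal V^i$ consists of the $i$-sets alive at some time in $I_i$;
- the members of $\mathcal T^i$ are alive throughout $I_i$.

**Claim 1.** Let $s\in I_i$, and let $F=(Y|U)$ be a $4$-cube of $\Sigma_s$ with $|Y|=i-2$. If $h(F)\notin\mathcal A$, then all six vertices of $F$ of size $i$ lie in $\mathcal B$. In particular, this holds if $t(F)\in\mathcal B$.

*Proof.* Consider only vertices of size $i$ in the four-dimensional cubillage $\Sigma_s$. They lie in $\mathcal V$ and include $\mathcal T^i$. They form $f_1(n-1,i)$ threads, one for each $i$-set avoiding $0101$.

Every arrow satisfies $t\prec h$. By (3), all vertices following a member of $\mathcal B$ on a thread lie in $\mathcal B\setminus\mathcal A$. So each thread meets $\mathcal T^i$ at most once, and by counting exactly once. The earlier vertices lie in $\mathcal A\setminus\mathcal B$ and the later ones in $\mathcal B\setminus\mathcal A$.

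Let $F_1,F_2,\dots$ be the cubes whose heads have size $i$ and lie outside $\mathcal A$, listed in the order of a sweep of $\Sigma_s$. Among the vertices under consideration, put
$$\mathcal A_j=\mathcal A\cup\{h(F_1),\dots,h(F_j)\},\qquad \mathcal B_j=\mathcal B\setminus\{t(F_1),\dots,t(F_j)\}.$$
Suppose $B\prec A$ with $B\in\mathcal B_j$ and $A\in\mathcal A_j$. By (3), $A=h(F_p)$ for some $p\le j$. By (C5), $B$ is the tail of a cube swept no later than $F_p$. Since $B\in\mathcal B$, that cube is among $F_1,\dots,F_p$, a contradiction.

Thus $\mathcal T_j=\mathcal A_j\cap\mathcal B_j$ is $2$-separated. It meets each thread once, so by Theorem A it is a maximum $2$-separated family of $i$-sets. It arises from $\mathcal T_{j-1}$ by replacing $t(F_j)$ by $h(F_j)$.

We now use [OS, Lemma 5.1]. For $a<b<c<e$ outside $Y$, a set of size $|Y|+2$ that is $2$-separated from $Yac$ and $Ybe$ is also $2$-separated from $Yab$, $Ybc$, $Yce$ and $Yae$. Hence the other four size-$i$ vertices of $F_j$ lie in $\mathcal T_j$. As $\mathcal T_{j-1}\cup\mathcal T_j\subseteq\mathcal B$, the claim follows. □

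**Claim 2.** Let $s\in I_i$, and suppose no member of $\mathcal B^i$ is born after time $s$. Let $D$ be an $(i-1)$-set alive at time $s$ and contained in three members of $\mathcal B^i$. Then $D\in\mathcal B$.

*Proof.* We first observe:
$$\text{if }A\in\mathcal A\text{ and }|A|\le i,\text{ then }A-D\text{ does not contain }{-}{+}{-}{+}.\tag{4}$$
Otherwise, for one of the three sets $D\cup p\in\mathcal B$, the element $p$ avoids both positive positions. Then $D\cup p\prec A$, contrary to (3).

The point $(D,n-i)$ is a vertex of the lift, and $\hat D=(D,n-i+1)$. So if $\hat D$ conflicts with $\hat Y$ for some $Y\in\mathcal V$, then $|Y|=i$ and $Y-D$ contains $+-+-+$. By (C5), $Y$ is born after time $s$. Hence $Y\in\mathcal A$, contrary to (4). Thus $D\in\mathcal V$ by maximality. Now (3) and (4) give $D\in\mathcal B$. □

**Case 1: for some $i$, a member of $\mathcal B^i$ is not alive at the start of $I_i$.** Let $h(C)$ be the last-born member of $\mathcal B^i$, born at time $s$. Then $s-1,s\in I_i$. Also $h(C)\notin\mathcal T$, so $h(C)\notin\mathcal A$.

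Write $C=(X|T)$ and name the elements of $T$ as $1,\dots,5$ in order. Apply Claim 1 successively to three facets of $C$:

- $(X1|2345)\in\Sigma_s$, whose head is $X135\notin\mathcal A$;
- $(X5|1234)\in\Sigma_s$, whose tail is $X135\in\mathcal B$;
- $(X2|1345)\in\Sigma_{s-1}$, whose tail $X124$ lies in $\mathcal B$ by the first application.

Every triple $S\subset T$ meets $\{1,2,5\}$, so $X\cup S\in\mathcal B$. For a pair $S\ne\{2,4\}$, the set $X\cup S$ is alive at time $s$, so it lies in $\mathcal B$ by Claim 2. Hence $\mathcal W$ has a lowering flip on $T$ with base $X\cup n$.

**Case 2: Case 1 fails, and some member of $\mathcal B$ contains $1010$.** Let $i$ be the largest size of such a member, and let $s$ be the start of $I_i$. All members of $\mathcal B^i$ lie on $\Sigma_s$. All vertices of $\Sigma_s$ of size $i$ or $i+1$ lie in $\mathcal V$.

Fix a sweep of $\Sigma_s$. A vertex containing $1010$ is not on its rear, so there is a first cube $F=(Y|U)$ with $t(F)\in\mathcal B^i$. For $S\subset U$ we obtain the following.

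- If $|S|=2$, then $Y\cup S\in\mathcal B$, by Claim 1.
- If $|S|=1$, then $Y\cup S\in\mathcal B$, by Claim 2.
- If $|S|\in\{2,3\}$ and $Y\cup S\ne h(F)$, then $Y\cup S\in\mathcal A$.

To check the last item, suppose $B\prec Y\cup S$ with $B\in\mathcal B$. Then $B$ contains $1010$, so the choice of $i$ forces $|S|=2$ and $|B|=i$. In the sweep of $\Sigma_s$, the set $Y\cup S$ is alive just before $F$ is swept. By (C5), $B$ is the tail of an earlier cube, contrary to the choice of $F$. So (3) gives $Y\cup S\in\mathcal A$.

The three items give a lowering flip of $\mathcal W$ on $U\cup n$ with base $Y$.

**Case 3: no member of $\mathcal B$ contains $1010$.** By (3), $\mathcal V=\mathcal A\subseteq\mathcal W$. If $\mathcal V\ne\mathcal S_{n-1}$, induction gives a lowering flip of $\mathcal V$, and this is also a lowering flip of $\mathcal W$. Otherwise no member of $\mathcal W$ contains $10101$, so $\mathcal W=\mathcal S_n$, which was excluded. ∎

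Lemma 3.2 and Section 4 now give the uniform version of Theorem B. Its case $m=1$ is due to Galashin [G].

**Corollary 6.2.** Fix $m\ge1$. The following statement holds if and only if $m\le2$: for all $n\ge2m+1$ and all $k$, every maximum $2m$-separated family of $k$-subsets of $[n]$ is a level of a cubillage of $Z(n,2m+1)$.

## 7. Proof of Theorem C

**(1)** Purity for $r=1$ is proved in [DKK1]. For $n\le r+2$ at most one pair violates weak separation, so purity is trivial.

Let $r\ge3$ and $N=r+3$. By Corollary 2.1, it suffices to find a weakly $r$-separated family on $[N]$ that lies in no maximum collection on $[N]$. For $N=6$ this is [DKK, Lemma 7.1].

Let $N\ge8$. Since $N$ is even, $B_s=A_{s(N+1)}$ is a reindexing of the cycle. By (2), $B_s$ and $B_{s'}$ are $r$-separated unless $s'-s\in\{\pm1,N\}$. Consecutive sets $B_s,B_{s+1}$ differ in exactly $r+2$ positions, with alternating signs, so they are not weakly $r$-separated.

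The family $\{B_0,B_3,B_6,B_9\}$ is therefore weakly $r$-separated. Its four cyclic gaps are odd. So any weakly $r$-separated extension contains at most $(2N-4)/2=N-2$ sets of the cycle. A maximum collection contains at least $N-1$.

**(2)** Let $r+2=2m$, and let $Q$ be a cubillage of $Z(n,2m)$. By [DKK, Appendix B], every e-membrane is reached from the front by a sequence of steps. A step that changes the vertex set replaces $t(C)$ by $h(C)$ for a cube $C=(X|T)$, and each cube is used in this way at most once. Just before that step, the membrane contains every $X\cup S\ne h(C)$ with $S\subset T$ and $m-1\le|S|\le m+1$.

At each time, define a collection on $\{0\}\cup[n]$ by
$$\mathcal W=\{A\cup0:\ A\text{ has been on the membrane}\}\ \cup\ \{A\in V(Q):\ A\text{ has not been removed}\}.$$
Initially $\mathcal W$ is $(2m-1)$-separated, by (C1) and because front vertices avoid $(01)^m$.

Each vertex enters the membrane at most once. Hence every vertex-changing step acts on $\mathcal W$ as a flip on $T\cup0$, replacing $t(C)$ by $h(C)\cup0$. By [DKK, Theorem 1.2], $\mathcal W$ stays weakly $(2m-1)$-separated.

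Let $A,B$ be on the current membrane, and suppose $A-B$ contains $(-+)^m$. Both $A\cup0$ and $B$ lie in $\mathcal W$, and their difference contains $+(-+)^m$. Hence $|A|<|B|$. Since $V(Q)$ is $(r+1)$-separated, this proves weak $r$-separation. It also excludes double $r$-combs, whose two sets have equal size.

**(3)** Let $r=2m$, $n=2m+4$ and $k=m+2$. Split $[n]$ into $m+2$ dominoes $\{2i-1,2i\}$. For distinct dominoes $a,b$, define a $k$-set $A_{a,b}$ as follows:

- it reads $11$ on $a$ and $00$ on $b$;
- it reads $01$ on the dominoes cyclically after $a$ and before $b$;
- it reads $10$ on the remaining dominoes.

This word has $2m+2$ runs. Let $\mathcal F$ consist of all the $A_{a,b}$ and all $k$-sets with at most $2m+1$ runs. Then $\mathcal F$ is $(r+1)$-separated.

A double $r$-comb in $\mathcal F$ would be a pair $A_{a,b},A_{a',b'}$ that agrees in exactly two positions and alternates elsewhere. Those two positions must meet each of $a,b,a',b'$. So the pair has exactly one common $1$, and it lies in both $a$ and $a'$. Then $a=a'$, which gives two common ones, a contradiction.

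The $k$-sets with more than $2m+1$ runs are the two alternating sets and the $n(m+1)$ sets with $m+1$ cyclic intervals. Since $f_m(n,k)=\binom nk-(m+2)^2-1$, we get
$$|\mathcal F|=\binom nk-2-(m+2)(m+1)=f_m(n,k)+m+1 .$$

Add all sets of size greater than $k$ that avoid $(01)^{m+1}$, and all sets of size less than $k$ that avoid $(10)^{m+1}$. In the enlarged collection, if $A-B$ contains $(-+)^{m+1}$, then $|A|\le k\le|B|$. So a violation of weak separation or a double $r$-comb could occur only inside $\mathcal F$, where there is none. Each level $j\ne k$ has $f_m(n,j)$ members, so the total size is $\binom n{\le r+1}+m+1$. ∎
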